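# The spectral radius of graphs with a large excluded minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a spectral form of the theorems of Thomason and of Myers and Thomason on graphs with an excluded minor. If $H$ has $t$ vertices, then every $H$-minor-free graph is the union of a graph of degeneracy $t(\log\log t)^{O(1)}$ and a graph of spectral radius at most $(\alpha\gamma(H)+o(1))t\sqrt{\log t}$. Here $\alpha=0.638\ldots$, $\gamma(H)$ is the Myers–Thomason parameter, and the constant is best possible. For every $H$ of linear minimum degree, this leads to the asymptotic maximum spectral radius of an $n$-vertex $H$-minor-free graph for $t\sqrt{\log t}\le n\le e^{o(t)}$, apart from a narrow window around $n=t\log t$. Below the window every near-extremal graph contains a quasirandom graph of density $0.715\ldots$. For bipartite graphs we obtain a sharp constant predicted by Norin and Postle.

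## 1. Introduction

How dense can a graph be if it does not contain a given graph $H$ as a minor? When density means average degree and $H$ is large, the answer is given by random graphs. When density means the spectral radius $\lambda(G)$ of the adjacency matrix, the answer is known for host graphs that are extremely large compared with $H$, and the extremal graphs are built around a few dominating vertices. This paper connects the two theories.

Let $\operatorname{spex}(n,H)$ be the largest spectral radius of an $H$-minor-free graph on $n$ vertices. Throughout, $H$ has $t$ vertices, $t$ is large, and
$$\Lambda=t\sqrt{\log t},\qquad L=\log\log t .$$
Let
$$\alpha=\max_{0<p<1}\frac{p}{\sqrt{-\log(1-p)}}=0.638\ldots,$$
where the maximum is attained only at $p_0=0.715\ldots$. Following [9], let $\gamma=\gamma(H)\le1$ be the least average value of a function $w:V(H)\to[0,\infty)$ satisfying
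$$\sum_{hh'\in E(H)}t^{-w(h)w(h')}\le t. \tag{1}$$

Thomason [17] for complete graphs, and Myers and Thomason [9] in general, proved that the supremum of the average degrees of $H$-minor-free graphs is $(\alpha\gamma+o(1))\Lambda$. The spectral radius cannot obey this bound, as $K_{t-2,n}$ shows when $H=K_t$. Our main theorem says that sparse graphs of this kind are the only obstruction.

**Theorem 1.** *Every $H$-minor-free graph $G$ is the union of a $tL^{101}$-degenerate graph and a graph of spectral radius at most $(\alpha\gamma(H)+o(1))\Lambda$. If $G$ is bipartite, then $\alpha$ may be replaced by $\alpha/\sqrt2$.*

The term $o(1)$ depends only on $t$, and there is no assumption on the order of $G$. Since $\lambda$ is at least the average degree, Theorem 1 contains the upper bounds of [9, 17], and its constant cannot be lowered. It has the following consequences for the spectral extremal problem.

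**Theorem 2.** *Fix $c>0$.*

*(i) If $\Lambda\le n\le L^{-102}\,t\log t$, then for every $H$,*
$$\operatorname{spex}(n,H)=(\alpha\gamma(H)+o(1))\,t\sqrt{\log t}.$$

*(ii) If $L^4\,t\log t\le n\le e^{o(t)}$ and $H$ has minimum degree at least $ct$, then*
$$\operatorname{spex}(n,H)=(1+o(1))\sqrt{tn}.$$

**Theorem 3.** *Suppose that $\gamma(H)\ge c>0$ and $n\le L^{-102}\,t\log t$. Let $G$ be an $H$-minor-free graph on $n$ vertices with $\lambda(G)\ge(\alpha\gamma-o(1))\Lambda$. Then $G$ has a subgraph on a set $S$ of $(1+o(1))\alpha\gamma\Lambda/p_0$ vertices in which*
$$e(S_1,S_2)=p_0|S_1||S_2|+o(|S|^2)\qquad\text{for all }S_1,S_2\subseteq S.$$

**Corollary 4.** *If $G$ is bipartite with parts $A,B$ and has no $K_t$ minor, then*
$$e(G)\le\Big(\frac{\alpha}{\sqrt2}+o(1)\Big)\Lambda\sqrt{|A||B|}+tL^{101}(|A|+|B|).$$

For complete graphs $\gamma=1-o(1)$, and the upper bound in Theorem 2(ii) does not need $n\le e^{o(t)}$. We therefore obtain
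$$\operatorname{spex}(n,K_t)^2=(1+o(1))\big(tn+\alpha^2t^2\log t\big) \tag{2}$$
for all $n\ge\Lambda$ outside the window $L^{-102}<n/(t\log t)<L^4$. We do not determine the answer inside the window. The next result shows that a third kind of graph appears there, and we conjecture that (2) holds there as well.

**Proposition 5.** *If $c>0$ is fixed and $n=\lfloor ct\log t\rfloor$, then $\operatorname{spex}(n,K_t)^2\ge(1-o(1))(tn+\alpha^2t^2\log t)$.*

The proof of Theorem 1 has two parts. First we bound the spectral radius of a small, well attached graph, by using its leading eigenvector to organize a random construction of an $H$ minor. Then we show that an arbitrary $H$-minor-free graph consists of disjoint graphs of this kind, a sparse graph, and a graph of negligible spectral radius.

### 1.1 History and motivation

Tait and Tobin [14] determined the planar and outerplanar graphs of maximum spectral radius for large $n$. The remaining orders were settled by Liu, Ning and Wang [6] and by Lin and Ning [5]. Hong [3] treated $K_5$ minors, and Nikiforov [10] treated $K_{2,t}$ minors for $n\ge400t^6$.

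For $n$ sufficiently large, Tait [13] solved the problem for complete minors and gave a sharp bound for complete bipartite minors, and Zhai and Lin [19] completed the bipartite case. Zhai, Fang and Lin [18] then showed that $\operatorname{spex}(n,H)=\sqrt{(\tau-1)n}+O_H(1)$ for large $n$, where $\tau\geq 2$ is the vertex cover number of $H$.

Theorem 2 shows that these results can describe only astronomically large graphs. For $H=K_{s,s}$, Tait's bound is asymptotic to $\sqrt{sn}$. By Theorem 2(ii) the true value is asymptotic to $\sqrt{2sn}$ from just above $n=s\log s$ through the whole subexponential range. So the lower bound on $n$ in that theorem must be exponential in $s$.

For average degree, the order of magnitude $\Lambda$ is due to Kostochka [4] and Thomason [16], and the quasirandomness of extremal graphs to Myers [8] and Myers and Thomason [9]. Norin and Postle [11] proved the bipartite bound (3) below. They gave a construction with leading constant $\alpha/\sqrt2$, valid when $|A||B|/\Lambda^2\to\infty$, and expected it to be optimal. Corollary 4 confirms this whenever the ratio of the two parts is at most $L^{-203}\log t$.

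Several of our tools are borrowed. Sorting vertices into blocks before distributing them at random is Thomason's idea [17], and giving branch sets unequal shares comes from [9]. The contraction of stars in Lemma 11 follows the density increment method of Norin, Postle and Song [12]. Dvořák and Mohar [2] used edge decompositions to bound the spectral radius of planar graphs.

### 1.2 Notation and preliminaries

Logarithms are natural. We write $e(A,B)$ for the number of adjacent pairs in $A\times B$, $e(U)$ for the number of edges inside $U$, and $\Delta(G)$ for the maximum degree. A graph is *$k$-orientable* if it has an orientation with all out-degrees at most $k$. A $k$-degenerate graph is $k$-orientable, and a $k$-orientable graph is $2k$-degenerate. Both orientability and $\lambda$ are subadditive under unions of graphs.

An $H$-minor-free graph has no $K_t$ minor. We use the following results, in which $C_0\ge1$ is an absolute constant and $d=\lceil C_0\Lambda\rceil$.

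**(F1)** [4, 16] A graph with no $K_t$ minor is $d$-degenerate.

**(F2)** [11, Theorem 3.2] In a graph with no $K_t$ minor, disjoint sets $A,B$ satisfy
$$e(A,B)\le C_0\Lambda\sqrt{|A||B|}+t(|A|+|B|). \tag{3}$$

**(F3)** [11, Lemma 7.1] If $G$ has minimum degree at least $6k$, then there is a nonempty set $X$ such that at most $3k$ vertices outside $X$ have a neighbor in $X$, and $G[X]$ is a spanning subgraph of a $k$-connected minor of $G$.

**(F4)** [15] In a $10N$-connected graph, any $N$ disjoint pairs of vertices can be joined by $N$ disjoint paths.

**(F5)** [7] An $m\times m'$ zero-one matrix that avoids a fixed permutation pattern has $O(m+m')$ ones.

**(F6)** [1, Lemma 3.3] If $\Delta(G)\le\Delta$, $\beta\le\Delta$, and $e(A,B)\le\beta\sqrt{|A||B|}$ for all disjoint $A,B$, then $\lambda(G)=O(\beta(1+\log(\Delta/\beta)))$.

### 1.3 Applying (3)

We begin with two short lemmas which turn edge counts into eigenvalue bounds.

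**Lemma 6.** *If $s$ is a positive integer, then an $s$-orientable graph on $n\ge s$ vertices has $\lambda\le\sqrt{sn}+s$.*

*Proof.* Let $x\ge0$ be a leading eigenvector. Let $\Sigma$ be the sum of its entries and $\Sigma_s$ the sum of its $s$ largest entries. Summing the eigenvector equation over all vertices, and separating out-neighbors from in-neighbors, gives $\lambda\Sigma\le n\Sigma_s+s\Sigma$. Summing it over the $s$ largest entries gives $\lambda\Sigma_s\le s\Sigma$. Hence $\lambda(\lambda-s)\le sn$. ∎

**Lemma 7.** *Let $G$ have no $K_t$ minor. Let $t\le k\le d$, $\sqrt{kd}\le\beta\le C_0\Lambda$ and $1/L\le\theta\le1$, and suppose that*
$$e(A,B)\le\beta\sqrt{|A||B|}+k(|A|+|B|) \tag{4}$$
*for all disjoint $A,B$. Then $G$ is the union of a $\lceil(1+\theta)k\rceil$-orientable graph and a graph $G_2$ with $\Delta(G_2)=O(\beta^2/(\theta k))$ and $\lambda(G_2)=O(\beta L/\sqrt\theta)$.*

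*Proof.* Orient $G$ with out-degrees at most $d$. For any sets $A,B$, the number of arcs with head in $A$ and tail in $B$ is at most
$$d|A|+e(A,B\setminus A)\le(1+\theta)k|B|+f|A|,\qquad f=\Big\lceil\frac{\beta^2}{4\theta k}+k+d\Big\rceil .$$
By Hall's theorem we can assign every arc to one of its ends, so that each vertex receives at most $\lceil(1+\theta)k\rceil$ arcs as a tail and at most $f$ arcs as a head.

Let $G_2$ consist of the arcs assigned to heads. Its maximum degree is at most $\Delta=f+d=O(\beta^2/(\theta k))$. For disjoint sets with $|A|\le|B|$, the number of edges of $G_2$ between them is at most
$$\beta\sqrt{|A||B|}+\min\{2k|B|,\Delta|A|\}\le(\beta+\sqrt{2k\Delta})\sqrt{|A||B|}.$$
The coefficient is $O(\beta/\sqrt\theta)$, and the logarithm in (F6) is $O(L)$. ∎

Take $k=t$, $\beta=C_0\Lambda$ and $\theta=1/L$. The two lemmas show that every $K_t$-minor-free graph on $n\ge\Lambda$ vertices has
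$$\lambda\le(1+o(1))\sqrt{tn}+O(\Lambda L^{3/2}). \tag{5}$$
This is the upper bound in Theorem 2(ii).

### 1.4 Outline of the paper

Section 2 contains the probabilistic argument that produces the constant $\alpha\gamma$. In Section 3 we prove Theorem 1 and Corollary 4. Section 4 gives the constructions and proves Theorems 2 and 3 and Proposition 5.

## 2. Anchored graphs

Call a graph $F$ with vertex set $U$ *anchored* if it is a subgraph of an $H$-minor-free graph $G'$ and there is a set $D\subseteq U$ with the following properties.

* **(A1)** $|U|\le L^{-50}\,t\log t$.
* **(A2)** Every vertex of $U\setminus D$ has at least $tL^{50}$ neighbors in $D$ in the graph $F$.
* **(A3)** There are $2t$ disjoint connected sets in $G'-U$, called *anchors*, each of which is adjacent to all but at most $t/L$ vertices of $D$.

The anchors will make random subsets of $U$ connected. We first bound an entropy-like quantity for every partition of $U$ (Lemma 8). We then choose the partition according to the leading eigenvector (Lemma 9), and finally examine the case of near equality (Lemma 10).

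Let $\varphi(p)=\min\{-\log(1-p),3\}$. This function is Lipschitz on $[0,1]$, and since $3\alpha^2>1$,
$$p\le\varphi(p),\qquad 1-p\le e^{-\varphi(p)},\qquad p^2\le\alpha^2\varphi(p). \tag{6}$$
The last inequality is strict unless $p\in\{0,p_0\}$. Given a partition of $U$ into classes, let $q(u,v)$ be the proportion of the class of $u$ that is adjacent to $v$ in $F$. Put
$$W(v)=\sum_{u\in U}\varphi(q(u,v)),\qquad\Phi=\sum_{v\in U}W(v).$$

**Lemma 8.** *If $F$ is anchored, then every partition of $U$ into at most $L^2$ classes has $\Phi\le(\gamma^2+o(1))\Lambda^2$.*

*Proof.* Fix $0<\xi<1$ and suppose that $\Phi\ge(\gamma+5\xi)^2\Lambda^2$. We find an $H$ minor in $G'$ when $t$ is large in terms of $\xi$. Implied constants in this proof may depend on $\xi$.

*Shares.* Let $w$ attain the minimum in the definition of $\gamma$. Put $M=\lceil2/\xi^2\rceil$ and $s(h)=\min\{\lceil w(h)/\xi\rceil+1,M\}$. For all $h,h'$ we have $\xi^2s(h)s(h')\ge\min\{w(h)w(h')+\xi^2,2\}$. So (1) gives
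$$\sum_{hh'\in E(H)}t^{-\xi^2s(h)s(h')}\le t^{1-\xi^2}+1. \tag{7}$$

We will split $U$ into *parts*, each having a *share* in $\{1,\dots,M\}$. Take one part of share $s(h)$ for each $h\in V(H)$, and $\lceil t/M^2\rceil$ extra parts of each share. There are at most $2t$ parts, so each can be given its own anchor. The sum $T$ of the shares satisfies $t\le T\le(\gamma/\xi+4)t$.

*Blocks.* Delete fewer than $T$ vertices from each class, so that all class sizes are divisible by $T$. Each deletion changes every $W(v)$ by $O(1)$, and $W(v)\le3|U|$. So $\Phi$ changes by $O(TL^2|U|)=o(\Lambda^2)$. Every vertex outside $D$ keeps at least $tL^{49}$ neighbors in $D$.

List each class in decreasing order of $W$ and cut it into consecutive *blocks* of size $T$. The number of blocks is $J\le L^{-50}\log t$. Let $W_b$ be the least value of $W$ on block $b$. It is at least every value of $W$ on the next block of the same class. Hence
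$$T\sum_bW_b\ge\Phi-3TL^2|U|\ge(\gamma+4\xi)^2\Lambda^2\ge\xi^2T^2\log t. \tag{8}$$
Independently for each block, distribute its vertices uniformly at random among the parts, so that a part of share $s$ receives exactly $s$ of them.

*Good parts.* Let $X$ be a part of share $s$. Let $p_b(v)$ be the proportion of block $b$ adjacent to $v$. The probability that $v$ has no neighbor in $X$ is at most
$$\prod_b(1-p_b(v))^s\le e^{-sW(v)/T},$$
by the AM–GM inequality within each class and by (6).

Let $f_b(X)$ be the proportion of block $b$ with no neighbor in $X$. The variables $R_b=f_b(X)e^{sW_b/T}$ have mean at most $1$. With probability at least $1-1/L$ their average is at most $L$. In that case AM–GM and (8) give
$$\prod_bf_b(X)\le L^J\,t^{-\xi^2s}=t^{-\xi^2s+o(1)}. \tag{9}$$

By (A3), the expected number of vertices of $X\cap D$ not adjacent to the anchor of $X$ is at most $(t/L)(M/T)=o(1)$. Each $v\notin D$ has at least $TL^2$ neighbors in $D$ outside its own block. So the expected number of vertices of $X\setminus D$ with no neighbor in $X\cap D$ is at most $|U|(M/T)e^{-L^2}=o(1)$.

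Call $X$ *good* if (9) holds and the union of $X$ with its anchor is connected. We have shown that $X$ is good with probability $1-o(1)$.

*The minor.* Call a pair of good parts *missing* if no edge of $F$ joins them. Given $X$, another part of share $s'$ has no edge to $X$ with probability at most
$$\prod_b\Big(\frac{Tf_b(X)}{T-s}\Big)^{s'}.$$
By (9), two parts of shares $s,s'$ form a missing pair with probability at most $t^{-\xi^2ss'+o(1)}$. By Markov's inequality we can fix an outcome in which only $o(t)$ parts are not good and, for all $s,s'$, at most $t^{2-\xi^2ss'+o(1)}$ pairs with these shares are missing.

Discard the parts that are not good and those lying in more than $t^{1-\xi^2/2}$ missing pairs. This discards $o(t)$ parts. Map $V(H)$ injectively and uniformly at random to the remaining parts, sending each $h$ to a part of share $s(h)$. There are $\Omega(t)$ parts of each share. So by (7), the expected number of edges of $H$ sent to missing pairs is at most $t^{1-\xi^2+o(1)}=o(t)$. Fix a map with $o(t)$ such edges.

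At least $t/(2M^2)$ of the remaining parts are unused, and all but $o(t)$ of them are adjacent to both members of any given missing pair. So for each edge sent to a missing pair we may add a different unused part, adjacent to both ends, to one of the ends. Together with their anchors, the resulting sets form an $H$ minor in $G'$. This is a contradiction. ∎

**Lemma 9.** *If $F$ is anchored, then $2e(F)\le(1+o(1))\Lambda^2$ and $\lambda(F)\le(\alpha\gamma+o(1))\Lambda$. If $F$ is also bipartite, then $\lambda(F)\le(\alpha\gamma/\sqrt2+o(1))\Lambda$.*

*Proof.* For the partition with one class, (6) gives $2e(F)\le\Phi$. This proves the first claim, and shows that $\lambda=\lambda(F)=O(\Lambda)$.

Let $\mathbf A$ be the adjacency matrix of $F$ and $x\ge0$ a unit leading eigenvector. Form the two classes
$$U_0=\{v:x_v\le L^{-1}(t\log t)^{-1/2}\},\qquad U_1=\{v:x_v>t^{-1/2}\}.$$
Split the other vertices into $O(L^{3/2})$ classes, on each of which $x$ varies by a factor of at most $1+L^{-1/2}$. Let $y$ vanish on $U_0\cup U_1$, and on every other class let it equal the maximum of $x$ on that class. Then $\|y\|\le1+o(1)$.

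The edges meeting $U_0$ contribute at most $2\lambda\sum_{v\in U_0}x_v^2=o(\Lambda)$ to $x^{T}\mathbf Ax$. Since $|U_1|<t$, the edges meeting $U_1$ contribute at most $\sqrt{2t|U|}=o(\Lambda)$. As $y$ is constant on classes,
$$\lambda-o(\Lambda)\le y^T\mathbf Ay=\sum_{u,v}q(u,v)y_uy_v\le\|y\|^2\Big(\sum_{u,v}q(u,v)^2\Big)^{1/2}\le\|y\|^2\alpha\sqrt\Phi. \tag{10}$$
The second claim follows from Lemma 8.

If $F$ is bipartite, refine the partition by the bipartition. Then $q(u,v)=0$ when $u$ and $v$ lie on the same side. The sum of $y_u^2y_v^2$ over ordered pairs on opposite sides is at most $\|y\|^4/2$. So the Cauchy–Schwarz step in (10) gains a factor $\sqrt2$. ∎

**Lemma 10.** *Let $\gamma\ge c$ and $\mu=\alpha\gamma\Lambda$. If $F$ is anchored and $\lambda(F)\ge(1-o(1))\mu$, then there is a set $S\subseteq U$ of size $(1+o(1))\mu/p_0$ such that $e(S_1,S_2)=p_0|S_1||S_2|+o(|S|^2)$ for all $S_1,S_2\subseteq S$.*

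*Proof.* Take $y$ and the partition from the preceding proof. All inequalities in (10) are now asymptotically tight. So $\|y\|=1+o(1)$ and
$$\sum_{u,v}\big(q(u,v)-\mu y_uy_v\big)^2=o(\mu^2),\qquad\sum_{u,v}\big(\alpha^2\varphi(q(u,v))-q(u,v)^2\big)=o(\mu^2). \tag{11}$$
The same holds for every refinement with at most $L^2$ classes.

Fix $\delta>0$. When $|p-p_0|\ge\delta$, the quantity $\alpha^2\varphi(p)-p^2$ is at least a positive constant times $p^2$. So the pairs with $|q(u,v)-p_0|\ge\delta$ contribute $o(\mu^2)$ to $\sum q(u,v)^2$. By the first part of (11), the pairs with $|\mu y_uy_v-p_0|\ge2\delta$ then contribute $o(1)$ to $\sum y_u^2y_v^2$.

Thus, if $u$ and $v$ are chosen independently with probabilities proportional to $y_u^2$ and $y_v^2$, then $\mu y_uy_v\to p_0$ in probability. By independence, there is a set $S$ carrying $1-o(1)$ of the weight $\sum y_v^2$ on which $y_v=(1+o(1))\sqrt{p_0/\mu}$. Its size is $(1+o(1))\mu/p_0$.

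Given $S_1,S_2\subseteq S$, refine the partition by $S_1$. Then $e(S_1,S_2)$ is the sum of $q(u,v)$ over $S_1\times S_2$. The required estimate follows from the first part of (11) and Cauchy–Schwarz. ∎

## 3. Decomposing $H$-minor-free graphs

Throughout this section,
$$k=\lceil tL^{100}\rceil,\qquad\Delta_0=L^{-99}\,t\log t .$$
A *patch* is a pair $(A,B)$ of disjoint vertex sets such that

* $tL^{80}\le|A|\le\Delta_0$ and $|B|\ge tL^{80}$,
* every vertex of $A$ has at least $|B|/L^{13}$ neighbors in $B$, and
* $e(A,B)\ge\Lambda^2/L^{34}$.

We first show that a graph without patches satisfies a much stronger form of (3) (Lemma 11). We then show that anchors can be built while damaging only a sparse set of edges (Lemma 12). In a highly connected graph the patches can therefore be anchored together, and Lemma 9 limits their number (Proposition 13).

**Lemma 11.** *If $G$ has no $K_t$ minor and no patch, and $\Delta(G)\le\Delta_0$, then (4) holds with $\beta=\Lambda/L^2$.*

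*Proof.* Suppose that $e_0=e(A,B)$ violates (4), and consider only the edges between $A$ and $B$. Vertices of degree less than $t$ meet at most $e_0/2$ of them. The other degrees lie in at most $2L$ dyadic intervals. So there are sets $A_1\subseteq A$ and $B_1\subseteq B$, with degrees in $(a/2,a]$ and $(b/2,b]$ respectively, such that $e_1=e(A_1,B_1)\ge e_0/(8L^2)$.

We have $a|A_1|\le2e_0$ and $a\ge e_1/|A|$, and similarly for $b$. Therefore
$$a|A_1|,\ b|B_1|\le16L^2e_1,\qquad a,b\ge\frac{k}{8L^2},\qquad ab\ge\frac{\Lambda^2}{64L^8}. \tag{12}$$
By symmetry assume $a\ge b$. From now on consider only the edges between $A_1$ and $B_1$.

Let $m=\lceil L^9\rceil$. Call two vertices of $A_1$ *close* if they have more than $a/(mL^3)$ common neighbors. Choose a maximal family of disjoint stars, each with its center in $B_1$ and with $m$ leaves, no two of which are close. The centers meet at most $b|A_1|/m=o(e_1)$ edges.

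Suppose that the leaves meet at least $e_1/2$ edges, and contract each star to a vertex. Identifying parallel edges loses at most $a|A_1|/L^3=o(e_1)$ edges. We obtain a bipartite minor with at least $e_1/3$ edges, whose parts have sizes at most $|A|/m$ and $|B|$. By (3),
$$\frac{e_1}{3}\le C_0\Lambda\sqrt{|A||B|/m}+t(|A|+|B|)=o(e_0/L^2),$$
which is a contradiction.

So at least $e_1/3$ edges avoid all the stars. By (12), some $v\in B_1$ outside the stars has at least $b/(48L^2)$ neighbors outside the stars. By maximality of the family, a maximal set of these neighbors containing no close pair has fewer than $m$ members. One of its members $u$ is therefore close to every vertex in a set $A'\subseteq N(v)$ with $|A'|\ge b/L^{12}$.

Let $B'=N(u)$. Then $|B'|\le a$, and every vertex of $A'$ has at least $a/L^{13}$ neighbors in $B'$. By (12), both sets have size at least $tL^{80}$, and $e(A',B')\ge ab/L^{25}\ge\Lambda^2/L^{34}$. Also $|A'|\le\Delta_0$. So $(A',B')$ is a patch, a contradiction. ∎

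**Lemma 12.** *Let $G'$ be $10N$-connected, and let $Q_1,Q_2,\dots$ be disjoint nonempty vertex sets of total size at most $N$. There are disjoint connected sets $Z_j\supseteq Q_j$ whose union $Z$ has two properties: every vertex outside $Z$ has at most $3N$ neighbors in $Z$, and $G'[Z]$ is $O(N)$-degenerate.*

*Proof.* Give each $z\in\bigcup Q_j$ its own neighbor $z'$ outside $\bigcup Q_j$. Order each $Q_j$ cyclically. By (F4), there are disjoint paths joining each $z'$ to the successor of $z$. Choose them with as few vertices as possible in total. Let $Z_j$ be the union of the paths belonging to $Q_j$. This set is connected.

By minimality each path is induced, and a vertex outside $Z$ has at most three neighbors on each path.

Let $P,P'$ be two of the paths. Suppose that $u_1,\dots,u_5$ lie in this order on $P$, that $v_1,\dots,v_5$ lie in this order on $P'$, and that
$$u_1v_3,\quad u_2v_2,\quad u_3v_1,\quad u_4v_5,\quad u_5v_4$$
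are edges. Reroute $P$ from $u_1$ to $u_5$ through the segment of $P'$ between $v_3$ and $v_4$. Reroute $P'$ from $v_1$ to $v_5$ through the segment of $P$ between $u_3$ and $u_4$. The new paths are disjoint, have the same ends, and omit $u_2$. This contradicts minimality.

So the adjacency matrix between $P$ and $P'$ avoids the pattern $32154$. By (F5), subsets of sizes $m$ and $m'$ of the two paths are joined by $O(m+m')$ edges. Summing over pairs of paths shows that every $Y\subseteq Z$ spans $O(N|Y|)$ edges. ∎

**Proposition 13.** *Every $H$-minor-free graph $G$ is the union of an $O(k)$-orientable graph, a graph of spectral radius $O(\Lambda/L)$, and a family of vertex-disjoint anchored graphs.*

*Proof.* Apply Lemma 7 with $\beta=C_0\Lambda$ and $\theta=1$. After setting aside a $2k$-orientable graph, we may assume that $\Delta(G)\le\Delta_0$.

Next, repeatedly delete a vertex of degree less than $6k$ or, if there is none, a set $X$ given by (F3). Orient the edges leaving the deleted vertex or set away from it. This sets aside a $6k$-orientable graph and leaves the vertex-disjoint graphs $G[X]$, which can be treated separately. So we may assume that $G$ is a spanning subgraph of a $k$-connected $H$-minor-free graph $G'$.

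Choose patches $(A_1,B_1),\dots,(A_r,B_r)$ in turn, taking the $i$th in $G-(A_1\cup\dots\cup A_{i-1})$. Stop when no patch remains or when $r=\lceil L^{35}\rceil$. If $r=0$, we are done by Lemmas 11 and 7. Otherwise let $D=\bigcup A_i$, so that $|D|=O(L^{-64}t\log t)$.

We now build the anchors. For each $j\le2t$ and $i\le r$ in turn, choose $\lceil L^{15}\rceil$ unused vertices of $B_i$ and put them in $Q_j$. At most $N=\lceil3tL^{50}\rceil$ vertices are ever used. So at every stage each vertex of $A_i$ is adjacent to at least a $1/(2L^{13})$ proportion of the unused vertices of $B_i$. A random choice shows that we can leave at most $e^{-L^2/2}|A_i|$ vertices of $A_i$ without a neighbor among the chosen vertices. Thus each $Q_j$ is adjacent to all but at most $t/L$ vertices of $D$. Apply Lemma 12 in $G'$ to obtain sets $Z_1,\dots,Z_{2t}$ with union $Z$.

Let $U$ consist of $D$ and all vertices with at least $tL^{60}$ neighbors in $D$. Consider any $U'$ with $D\subseteq U'\subseteq U$ and $|U'|\le L^{-55}t\log t$. A vertex outside $Z$ has at most $3N$ neighbors in $Z$. So $G[U'\setminus Z]$ is anchored, with $D\setminus Z$ in the role of $D$ and with anchors $Z_j$. By Lemma 12, only $O(N|U'|)=o(\Lambda^2)$ edges of $G[U']$ meet $Z$. Lemma 9 now gives
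$$e(U')\le\Lambda^2. \tag{13}$$

If $U\setminus D$ had $\lceil2L^{-60}t\log t\rceil$ vertices, then these vertices together with $D$ would violate (13). So $|U|=O(L^{-60}t\log t)$, and we may take $U'=U$. In particular, $G[U\setminus Z]$ is anchored and $e(U)\le\Lambda^2$.

In the $i$th patch, fewer than $tL^{60}|B_i|$ edges have an end outside $U$. This is at most half of the edges of the patch, because $e(A_i,B_i)\ge tL^{67}|B_i|$. Each edge of $G$ belongs to at most two patches. Hence
$$\frac{r\Lambda^2}{4L^{34}}\le e(U)\le\Lambda^2,$$
and so $r<L^{35}$. The process therefore stopped because $G-D$ has no patch. By Lemmas 11 and 7, $G-D$ is the union of a $2k$-orientable graph and a graph of spectral radius $O(\Lambda/L)$.

It remains to cover the edges that meet $D$. Those with an end outside $U$ form a $k$-orientable graph, by the definition of $U$. Those that meet $Z$ form an $O(N)$-orientable graph, by Lemma 12. All the others lie in the anchored graph $G[U\setminus Z]$. ∎

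*Proof of Theorem 1.* The first graph in Proposition 13 is $tL^{101}$-degenerate. By Lemma 9, the union of the other two has spectral radius at most $(\alpha\gamma+o(1))\Lambda$. If $G$ is bipartite, then so are the anchored graphs, and Lemma 9 gives the constant $\alpha/\sqrt2$. ∎

*Proof of Corollary 4.* Apply Theorem 1 with $H=K_t$. The degenerate graph has at most $tL^{101}(|A|+|B|)$ edges. A graph of spectral radius $\lambda$ with parts $A,B$ has at most $\lambda\sqrt{|A||B|}$ edges. ∎

## 4. $H$-minor-free graphs of maximum spectral radius

We now give three random constructions, one below the window, one above it and one inside it. Put
$$\ell=\sqrt{\frac{\log t}{-\log(1-p_0)}},$$
so that $(1-p_0)^{\ell^2}=1/t$ and $p_0\ell t=\alpha\Lambda$. The first construction is that of Myers and Thomason [9], and we include its short proof.

**Lemma 14.** *Fix $\xi>0$, suppose that $\gamma>3\xi$, and let $m=\lfloor(\gamma-2\xi)\ell t\rfloor$. With probability $1-o(1)$, the random graph $G(m,p_0)$ has no $H$ minor, even after isolated vertices are added.*

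*Proof.* Fix disjoint, possibly empty, vertex sets $V_h$ for $h\in V(H)$. The function $w(h)=|V_h|/\ell+\xi$ has average less than $\gamma$, so it violates (1). The probability that no edge joins $V_h$ and $V_{h'}$ is
$$t^{-|V_h||V_{h'}|/\ell^2}\ge t^{\xi^2-w(h)w(h')}.$$
These events are independent. So every edge of $H$ is realized with probability at most $\exp(-t^{1+\xi^2})$. There are only $(t+1)^m=\exp(t^{1+o(1)})$ choices for the sets. ∎

*Proof of Theorem 2.* (i) Theorem 1 and Lemma 6 give the upper bound, since $\sqrt{tL^{101}n}=o(\Lambda)$. The graph in Lemma 14 has at most $\Lambda$ vertices and average degree $(\gamma-2\xi+o(1))\alpha\Lambda$. Adding isolated vertices and letting $\xi\to0$ gives the lower bound.

(ii) The upper bound is (5). For the lower bound fix $0<\xi<1$. Take a bipartite graph with parts $A,B$, where $|A|=\lfloor(1-\xi)t\rfloor$ and $|B|=n-|A|$, in which each edge is present independently with probability $1-\xi$.

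In an $H$ minor, at least $\lceil\xi t\rceil$ branch sets avoid $A$, and each of these is a single vertex of $B$. Fix the intersections of all branch sets with $A$, and fix $\lceil\xi t\rceil$ singleton branch sets together with the vertices of $H$ they represent. There are at most $(t+1)^t2^tn^t=e^{o(t^2)}$ choices.

Each of these vertices of $H$ has at least $ct/2$ neighbors whose branch sets contain at most $2/c$ vertices of $A$. Each corresponding adjacency is present with probability at most $1-\xi^{2/c}$, independently of the others. So all of them are present with probability $e^{-\Omega(t^2)}$. Hence with probability $1-o(1)$ the graph has no $H$ minor and
$$\lambda\ge\frac{e(A,B)}{\sqrt{|A||B|}}\ge(1-o(1))(1-\xi)^{3/2}\sqrt{tn}.$$
Now let $\xi\to0$. ∎

*Proof of Theorem 3.* Apply Proposition 13. By Lemma 6, the orientable graph has spectral radius $o(\Lambda)$. So one of the anchored graphs has spectral radius at least $(\alpha\gamma-o(1))\Lambda$, and Lemma 10 applies to it. ∎

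*Proof of Proposition 5.* Fix $\sigma,\xi\in(0,1)$. Let $s=\lfloor\sigma t\rfloor$ and $m=\lfloor2(1-\xi)\ell\sqrt{s(t-s)}\rfloor$. Take a clique $K$ of order $s$ and a copy $R$ of $G(m,p_0)$. Join each vertex of $K$ to each vertex of $R$ independently with probability $1-(1-p_0)^L$.

In a $K_t$ minor, some $t-s$ branch sets $X_i$ avoid $K$. Call the other $s$ branch sets $Y_j$, and put $y_j=|Y_j\cap R|+L|Y_j\cap K|$. For a fixed choice of these sets, no edge joins $X_i$ and $Y_j$ with probability $(1-p_0)^{|X_i|y_j}$. Moreover,
$$\sum_{i,j}|X_i|y_j\le\frac{(m+Ls)^2}{4}\le(1-\xi)s(t-s)\ell^2 .$$
By convexity these probabilities sum to $\Omega(t^{1+\xi})$. The union bound from Lemma 14 shows that with probability $1-o(1)$ there is no $K_t$ minor. Fix such an outcome in which $R$ has average degree $(1+o(1))p_0m$ and a $1-o(1)$ proportion of the edges between $K$ and $R$ are present.

Glue $\lfloor(n-s)/m\rfloor$ copies of this graph along $K$, and add $o(n)$ isolated vertices to reach order $n$. Gluing along a clique creates no $K_t$ minor. Take a unit vector that is constant on $K$ and constant on the copies of $R$, with squared norm $z$ on the latter. Up to a factor $(1-\xi)(1-o(1))$, its Rayleigh quotient is at least
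$$2\sqrt{\sigma z}\left(\sqrt{tn}\,\sqrt{1-z}+\alpha\Lambda\sqrt{z-\sigma z}\right).$$
Choose $z\in(\tfrac12,1)$ with $(1-z)/(z-\tfrac12)=c/\alpha^2$, and let $\sigma=1/(2z)$. The expression then equals $(1+o(1))\sqrt{tn+\alpha^2\Lambda^2}$. Letting $\xi\to0$ completes the proof. ∎
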